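\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Sw}{\mathcal S}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Arbitrary bending of optical beams of arbitrary shape by boundary excitations in a doped resonant medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boundary excitation of a doped resonant medium is known to bend a sech-shaped beam along a plane curve, and a sheet of infinite power along a surface. We prove that the shape is as free as the path once the resonance line is broadened and the atoms can be prepared coherently. In a 2D Kerr medium, every smooth localized complex profile can be carried unchanged along every curve of bounded slope, by an excitation given in closed form. Population inversion alone achieves this precisely for the reflectionless profiles, and it steers $n$ solitons along $n$ independent curves above a sharp doping threshold. In 3D, for the ordinary paraxial equation with any host nonlinearity, every smooth localized intensity profile, of any finite power, can be carried exactly along every space curve of bounded slope.
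\end{abstract}

\begin{keyword}
bending of light beam, shape-invariant beam, Maxwell--Bloch equations, boundary control
\end{keyword}
\maketitle

\section{Introduction}

\subsection{Bending of light beams}

An ideal curved beam would have finite power, keep its shape exactly, and leave both the shape and the path to the designer. The known constructions meet only some of these demands. The Airy wave \cite{berry} keeps its shape along a parabola but has infinite power, and its truncations degrade \cite{sivi}. Caustic and Bessel-like beams follow more general paths, while their shape survives only approximately \cite{review}. Nearly propagation-invariant beams with designed intensity patterns exist for straight paths \cite{zannotti}. Localized self-accelerating solitons occur in two-component systems, with constant acceleration and with profiles fixed by the equations \cite{malomed}. A beam can also be guided by writing an index profile into the bulk \cite{efremidis}. Our concern is a uniform medium controlled from its boundary.

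The closest work is that of Kundu and Naskar \cite{KN}, which builds on \cite{kundu}. They bend a soliton along a preassigned plane curve by varying the boundary population inversion (PI) of dopant atoms. The profile of their beam is a hyperbolic secant. Their 3D extension uses a modified diffraction operator and a current-like nonlinearity, and its intensity is concentrated on a surface, so that the power is infinite. A coupled version of the modified equation is treated in \cite{mukherjee}.

\subsection{Solitons in a doped resonant medium}

The model of \cite{KN} couples the nonlinear Schr\"odinger (NLS) equation \cite{ZS} to the equations of self-induced transparency (SIT), as proposed in \cite{MM}. It gives all atoms one resonance frequency. In real doped media this frequency varies from atom to atom. The broadened SIT equations were solved by inverse scattering in \cite{AKN}, and for an arbitrary preparation of the atoms in \cite{GZM}. Their well-posedness is studied in \cite{BPZ}.

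These works find the field from the preparation, and we need the converse. We borrow three ideas for it.
\begin{itemize}
\item The boundary polarization is a source in the evolution of the reflection coefficient \cite{GZM}.
\item Forcing terms can be expanded in squared eigenfunctions, which ties forced equations to singular dispersion laws \cite{kaup,leon}.
\item A strong chirp destroys the soliton content of a pulse \cite{desem}.
\end{itemize}
Two difficulties remain. The atomic state is bounded, so the expansion must be bounded uniformly over the beam. Moreover, the usual expansion becomes singular when an eigenvalue of the Lax operator reaches the real axis, as happens between the core and the tail of a strong 3D beam.

\subsection{The present aim}

We consider the system
\begin{gather}
iE_z+\Delta E+f(|E|^2)E=2\kappa\int p\,g(\omega)\,d\omega, \label{field}\\
ip_x=2(NE-\omega p),\qquad iN_x=E^*p-p^*E. \label{bloch}
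\end{gather}
Here $\Delta=\partial_x^2$ for a 2D beam and $\Delta=\partial_x^2+\partial_y^2$ for a 3D beam. The function $f$ is real and smooth on $[0,\infty)$, and the constant $\kappa>0$ measures the doping. Atoms of detuning $\omega$ have polarization $p$ and PI $N$. Unless stated otherwise, the line shape $g$ is a bounded probability density with $g\ge c/(1+\omega^2)$ for some $c>0$, for example a Lorentzian of any width. The 2D model of \cite{KN} is the sharp-line case $g=\delta(\omega-\omega_0)$, with $\kappa=1$ and $f(s)=2s$.

The only control is the boundary state
\begin{equation}
N\to N_0,\quad e^{-2i\omega x}p\to p_0\quad(x\to-\infty),\qquad N_0^2+|p_0|^2\le1, \label{bc}
\end{equation}
where $N_0$ and $p_0$ depend on $\omega$, on $z$ and, in 3D, on $y$. The reflection $(x,\omega,N)\to(-x,-\omega,-N)$ shows that the other boundary would serve equally well. The variable $z$ runs over an interval $J$, which may be infinite. Localized means belonging to the Schwartz class $\Sw$, and fields are $C^1$ in $z$ with values in $\Sw$.

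Section 2 removes the restriction on the profile in 2D (Theorem \ref{t1}) and determines what PI alone can do (Theorems \ref{t2} and \ref{t3}). Section 3 constructs finite-power 3D beams along space curves (Theorems \ref{t4} and \ref{t5}), without assuming that the system is integrable.

\section{Arbitrary bending of a 2D beam of any shape}

In this section $f(s)=2s$. The key observation is that (\ref{bloch}) is linear in the atomic variables once $E$ is prescribed. We therefore choose $E$ first, and then superpose atomic responses so as to reproduce the left side of (\ref{field}). The answer involves only the scattering coefficients $a,b$ of the profile, defined in (\ref{ab}) below.

\begin{theorem}\label{t1}
Let $Q\in\Sw(\mathbb R)$ be any complex profile, and let $X,\theta\in C^1(J)$ be real with bounded derivatives. With $a,b$ the coefficients of $Q$, put
\[
\chi=1-a(\omega),\qquad P=2\omega^2-X'(z)\,\omega+\tfrac12\theta'(z).
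\]
There is a constant $C_{Q,g}$ such that, for $\kappa\ge C_{Q,g}(1+\sup|X'|+\sup|\theta'|)$, the beam
\begin{equation}
E(x,z)=e^{i\theta(z)}Q(x-X(z)) \label{rigid}
\end{equation}
is an exact solution of (\ref{field})--(\ref{bc}) with
\begin{equation}
N_0=-\frac{P\,\im(\chi^4)}{\pi\kappa g},\qquad
p_0=\frac{iP\,e^{i\theta-2i\omega X}}{\pi\kappa g}\big[(1+\chi+\chi^2+\chi^3)\,b\big]^*. \label{control}
\end{equation}
\end{theorem}

Nothing is assumed about the power of $Q$, the zeros of $a$, or the curvature of the path.

\subsection{Lax operator formulation}

Fix all coordinates except $x$, and let $E\in\Sw(\mathbb R)$. Define
\[
U(\lambda)=i(\lambda\sigma_3+R_1),\qquad
R_1=\begin{pmatrix}0&E\\E^*&0\end{pmatrix},\qquad
r=\kappa g\begin{pmatrix}N&p\\p^*&-N\end{pmatrix}.
\]
Then (\ref{bloch}) reads $r_x=[U(\omega),r]$, and $\|r\|=(r_{11}^2+|r_{12}|^2)^{1/2}$ is independent of $x$. We say that a traceless Hermitian solution $r$ \emph{produces} the source $F(x)$ if $\int\|r\|\,d\omega<\infty$ and $2\int r_{12}\,d\omega=F$. To realize a given field it is enough to produce the left side of (\ref{field}) with
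\begin{equation}
\|r\|\le C/(1+\omega^2), \label{bound}
\end{equation}
uniformly in the other coordinates. The inequality in (\ref{bc}) then holds for $\kappa\ge C/c$.

For $\im\lambda\ge0$, the Jost solutions $\psi=e^{i\lambda x}u$ and $\phi=e^{-i\lambda x}v$ of $\Psi_x=U\Psi$ are defined by
\begin{equation}
\begin{aligned}
u_1&=1-i\int_x^\infty Eu_2\,ds, & u_2&=-i\int_0^\infty e^{2i\lambda t}(E^*u_1)(x+t)\,dt,\\
v_2&=1+i\int_{-\infty}^x E^*v_1\,ds, & v_1&=i\int_0^\infty e^{2i\lambda t}(Ev_2)(x-t)\,dt.
\end{aligned}\label{jost}
\end{equation}
With the matrix $T=(u,v)$, set
\begin{equation}
a(\lambda)=\det T=1-i\int Eu_2\,dx,\qquad b(\omega)=-i\int e^{2i\omega x}E^*u_1\,dx. \label{ab}
\end{equation}

Iteration of (\ref{jost}) shows that $u,v$ are bounded, analytic for $\im\lambda>0$ and continuous up to the real axis. Differentiating (\ref{jost}) shows by induction that each $x$-derivative is bounded uniformly in $x$ and $\lambda$. The identities $2\lambda u_2=E^*u_1+iu_{2,x}$ and $2\lambda v_1=-Ev_2-iv_{1,x}$ give first $u_2,v_1=O(\lambda^{-1})$, and then
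\begin{equation}
u_1,\,v_2=1+O(\lambda^{-1}),\quad u_2=\frac{E^*}{2\lambda}+O(\lambda^{-2}),\quad v_1=-\frac{E}{2\lambda}+O(\lambda^{-2}). \label{asym}
\end{equation}
These expansions, and those derived from them, may be differentiated in $x$. From (\ref{ab}), with three integrations by parts for $b$,
\begin{equation}
(1+|\lambda|)\,|1-a(\lambda)|+(1+|\omega|)^3|b(\omega)|\le C\sum_{k=0}^3\|\partial_x^kE\|_{L^1}. \label{abest}
\end{equation}
All constants are uniform on bounded subsets of $\Sw$ and on their translates.

The matrix of squared eigenfunctions
\[
M=T\sigma_3\adj T=\begin{pmatrix}a+2u_2v_1&-2u_1v_1\\2u_2v_2&-a-2u_2v_1\end{pmatrix}
\]
solves $M_x=[U,M]$. The off-diagonal entries of this equation are
\[
\lambda M_{12}=EM_{11}-\tfrac i2M_{12,x},\qquad \lambda M_{21}=E^*M_{11}+\tfrac i2M_{21,x}.
\]
Inserting (\ref{asym}) gives
\begin{equation}
M=a\Big(\sigma_3+\frac{R_1}{\lambda}+\frac{R_2}{\lambda^2}\Big)+O(\lambda^{-3}),\qquad
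R_2=\frac12\begin{pmatrix}-|E|^2&-iE_x\\ iE_x^*&|E|^2\end{pmatrix}. \label{M}
\end{equation}
As $x\to-\infty$ we have $M\to a\sigma_3$ if $\im\lambda>0$. For real $\lambda=\omega$ we have instead
\begin{equation}
M_{11}\to a,\qquad M_{12}\to0,\qquad e^{2i\omega x}M_{21}\to2b. \label{Mlim}
\end{equation}

We also need the following fact.
\begin{quote}
(B) If $\im\lambda>0$ and $a(\lambda)\neq0$, every bounded traceless solution of $L_x=[U,L]$ is a constant multiple of $M$.
\end{quote}
Indeed, $T^{-1}LT$ is bounded and equals $e^{i\lambda x\sigma_3}Ce^{-i\lambda x\sigma_3}$ with $C$ constant, so $C$ is diagonal.

Sources are linked to the inhomogeneous equation
\begin{equation}
V_x=[U,V]+iD_F,\qquad D_F=\begin{pmatrix}0&F\\-F^*&0\end{pmatrix}. \label{V}
\end{equation}
If $r$ produces $F$, then for nonreal $\lambda$ the matrix $V^r=\int r\,d\omega/(\omega-\lambda)$ is bounded in $x$. It solves (\ref{V}), because $U(\omega)-U(\lambda)=i(\omega-\lambda)\sigma_3$. The next lemma is a converse.

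\begin{lemma}\label{l1}
Let $V$ be a traceless solution of (\ref{V}), analytic for $\im\lambda>0$ and continuous up to the real axis, with $V,V_x=O(\lambda^{-1})$. Then $r=(V-V^\dagger)/(2\pi i)$, taken at $\lambda=\omega$, produces $F$, provided $\int\|r\|\,d\omega<\infty$.
\end{lemma}

\begin{proof}
On the real axis $U$ is anti-Hermitian and $iD_F$ is Hermitian. Hence $V^\dagger$ also solves (\ref{V}), and $r_x=[U,r]$. The off-diagonal entries of (\ref{V}) give
\[
V_{12}=-\frac{F}{2\lambda}+O(\lambda^{-2}),\qquad V_{21}=-\frac{F^*}{2\lambda}+O(\lambda^{-2}).
\]
By Cauchy's theorem on a large half-disc, their integrals over $[-\ell,\ell]$ tend to $i\pi F/2$ and $i\pi F^*/2$ as $\ell\to\infty$. Therefore $\int r_{12}\,d\omega=F/2$.
\end{proof}

\begin{lemma}\label{l2}
For real $c_0,c_1,c_2$, put $P=2c_2\lambda^2-c_1\lambda+c_0/2$ and $h=P(1+\chi+\chi^2+\chi^3)$, where $\chi=1-a$. Then $r=(hM-(hM)^\dagger)/(2\pi i)$ produces
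\[
F=c_2(E_{xx}+2|E|^2E)-ic_1E_x-c_0E.
\]
Its boundary values are
\begin{equation}
\kappa gN_0=-\pi^{-1}P\im(\chi^4),\qquad \kappa gp_0=i\pi^{-1}(hb)^*. \label{bv}
\end{equation}
\end{lemma}

\begin{proof}
The polynomial part of $P(\sigma_3+R_1/\lambda+R_2/\lambda^2)$ is
\[
\Pi=P\sigma_3+(2c_2\lambda-c_1)R_1+2c_2R_2 .
\]
It is Hermitian for real $\lambda$, and direct substitution gives
\begin{equation}
\Pi_x=[U,\Pi]-iD_F. \label{Pi}
\end{equation}
Thus $V=hM-\Pi$ solves (\ref{V}). We have not divided by $a$, so $V$ is regular at every zero of $a$, real or not. Since $ah=P(1-\chi^4)=P+O(\lambda^{-2})$, formula (\ref{M}) gives $V,V_x=O(\lambda^{-1})$. The values (\ref{bv}) follow from (\ref{Mlim}), and by (\ref{abest}) they satisfy (\ref{bound}). Lemma \ref{l1} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For the field (\ref{rigid}), the left side of (\ref{field}) is the source of Lemma \ref{l2} with $(c_2,c_1,c_0)=(1,X',\theta')$. This field has the same $a$ as $Q$, and its $b$ is that of $Q$ multiplied by $e^{-i\theta+2i\omega X}$. Hence (\ref{bv}) becomes (\ref{control}). By (\ref{abest}), the bound (\ref{bound}) holds with $C=C_Q(1+|X'|+|\theta'|)$.
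\end{proof}

\subsection{Bending by population inversion alone}

Incoherent pumping, which is the control used in \cite{KN}, corresponds to $p_0=0$. The shapes it can carry are exactly the reflectionless, or multisoliton, ones.

\begin{theorem}\label{t2}
If $b\equiv0$ for $Q$, then the excitation of Theorem \ref{t1} has $p_0=0$ for every path. Conversely, suppose that (\ref{rigid}) satisfies (\ref{field})--(\ref{bc}) with $p_0=0$ at one value of $z$. Then $b\equiv0$. The converse remains true if $g\,d\omega$ is replaced by any probability measure $d\mu$.
\end{theorem}

\begin{proof}
The first claim is visible in (\ref{control}). For the converse, let $g$ denote the density of the absolutely continuous part of $\mu$. Define $V^r$ by integration against the whole of $\mu$, and put
\begin{equation}
S(\lambda)=\kappa\int\frac{N_0\,d\mu(\omega)}{\omega-\lambda}. \label{S}
\end{equation}
Take $P$ and $\Pi$ with $(c_2,c_1,c_0)=(1,X',\theta')$. By (\ref{V}) and (\ref{Pi}), $V^r+\Pi$ is a bounded homogeneous solution. It tends to $(P+S)\sigma_3$ as $x\to-\infty$. Fact (B) gives
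\[
V^r+\Pi=\tilde hM,\qquad \tilde h=(P+S)/a .
\]

Set $x=0$ and let $\lambda\to\omega$ nontangentially. For almost every $\omega$ the Cauchy integrals have limits, $a(\omega)\ne0$, and $V^r-(V^r)^\dagger\to2\pi i\,r$ by Fatou's theorem \cite{koosis}. So $r=(\tilde hM-(\tilde hM)^\dagger)/(2\pi i)$ at $x=0$. Both sides solve the same linear equation, hence they agree for all $x$. Now (\ref{Mlim}) and $p_0=0$ give $(P+S)b=0$ almost everywhere.

If the continuous function $b$ is not identically zero, then $P+S$ has zero nontangential limits on a set of positive measure. Privalov's uniqueness theorem \cite{koosis} says that such an analytic function vanishes identically. This is impossible, since $P\sim2\lambda^2$ while $|S|\le\kappa/\im\lambda$.
\end{proof}

For a sharp line, (\ref{field}) itself forces $p\to0$ at the boundary. Theorem \ref{t2} therefore shows that neither the broadening nor the coherence can be dropped from Theorem \ref{t1}.

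PI alone can also move the constituents of a multisoliton separately. Take distinct numbers $\lambda_j=\xi_j+i\eta_j$ with $\eta_j>0$, and real functions $X_j,\theta_j\in C^1(J)$, for $j=1,\dots,n$. Put
\[
w_j=(e^{i\vartheta_j},e^{-i\vartheta_j})^{\mathsf T},\qquad \vartheta_j=\lambda_j(x-X_j(z))+\tfrac12\theta_j(z).
\]
There is a unique reflectionless field $E$ with $a=\prod_j(\lambda-\lambda_j)/(\lambda-\lambda_j^*)$ and $T(\lambda_j)w_j=0$ \cite{ZS}. It depends smoothly on $X_j,\theta_j$. Its matrix $T$ is rational, has simple poles at the $\lambda_j^*$, and is unitary for real $\lambda$. When the $X_j$ are far apart, $E$ splits into $n$ beams of profile $2\eta_j\sech2\eta_jx$. They are centred at the $X_j$, up to the usual collision shifts, which are constant as long as the order of the beams is unchanged.

\begin{theorem}\label{t3}
Put $s_j=\lambda_jX_j'-\theta_j'/2-2\lambda_j^2$. This $n$-soliton field solves (\ref{field})--(\ref{bc}) with $p_0=0$ and some $N_0$ if and only if, for every $z\in J$,
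\begin{equation}
\kappa\ge\kappa_*(z):=\max_{\zeta\in\mathbb C^n\setminus\{0\}}\frac{\re\sum_j\zeta_js_j(z)}{\int|k_\zeta|\,g\,d\omega},\qquad
k_\zeta(\omega)=\re\sum_j\frac{\zeta_j}{\omega-\lambda_j}. \label{threshold}
\end{equation}
The function $\kappa_*$ is bounded if all $X_j'$ and $\theta_j'$ are. One may take $N_0=(\kappa_*/\kappa)\,\mathrm{sgn}\,k_\zeta$ with a maximizing $\zeta$. This PI changes sign at most $2n-1$ times across the line.
\end{theorem}

\begin{proof}
We first derive, in our normalization, the evolution law of the norming constants (compare \cite{AKN,MM}). Let $F$ be the left side of (\ref{field}) and let $R=T\sigma_3T^{-1}$. The boundary state $(N_0,0)$ gives $r=\kappa gN_0R(\omega)$, which produces some source $\tilde F$. Take $S$ from (\ref{S}), take $\Pi$ with $(c_2,c_1,c_0)=(1,0,0)$, and set
\[
V=iT_zT^{-1}+(2\lambda^2+S)R-\Pi .
\]
The $z$-derivative of $T_x=UT-i\lambda T\sigma_3$, together with (\ref{Pi}), shows that $V$ solves (\ref{V}). Moreover,
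\[
V^r-SR=\kappa\int N_0\,\frac{R(\omega)-R(\lambda)}{\omega-\lambda}\,g\,d\omega
\]
is rational in $\lambda$. So $V-V^r$ is rational, vanishes at infinity and is Hermitian on the real axis. Its only possible poles are simple ones at the pairs $\lambda_j,\lambda_j^*$.

The range of $\adj T(\lambda_j)$ is spanned by $w_j$. The pole at $\lambda_j$ is therefore absent exactly when $\big(iT_z+(2\lambda^2+S)T\sigma_3\big)w_j=0$ there. Differentiating $T(\lambda_j)w_j=0$ in $z$ turns this into $(S(\lambda_j)-s_j)\,T(\lambda_j)\sigma_3w_j=0$. Since $T(\lambda_j)$ has rank one and $\sigma_3w_j$ is not parallel to $w_j$, the condition is
\begin{equation}
\kappa\int\frac{N_0\,g\,d\omega}{\omega-\lambda_j}=s_j,\qquad j=1,\dots,n. \label{moments}
\end{equation}
If (\ref{moments}) holds, then $V=V^r$ and $F=\tilde F$. Conversely, if $F=\tilde F$, then $V-V^r$ is a bounded homogeneous solution that tends to zero as $x\to-\infty$. It vanishes by (B), and (\ref{moments}) follows.

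Solving (\ref{moments}) with $|N_0|\le1$ is a Markov moment problem, and we use its classical duality \cite{KrN}. The attainable vectors form a compact convex subset of $\mathbb C^n$ with support function $\kappa\int|k_\zeta|g\,d\omega$. This gives (\ref{threshold}). For $\zeta\ne0$, $k_\zeta$ is a nonzero rational function whose numerator has degree at most $2n-1$. So the denominator in (\ref{threshold}) is a norm on $\mathbb R^{2n}$, and $\kappa_*\le C\max_j|s_j|$. At $\kappa=\kappa_*>0$ a solution exists, and equality for a maximizing $\zeta$ forces $N_0=\mathrm{sgn}\,k_\zeta$. Rescaling covers larger $\kappa$.
\end{proof}

In the sharp-line model of \cite{KN}, the imaginary part of (\ref{moments}) gives
\[
X_j'=4\xi_j+N_0(z)/|\lambda_j-\omega_0|^2 .
\]
All the paths are then tied to one function. Since $|N_0|\le1$, the restriction to bounded slopes is present in that model too.

We give some examples.

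i) For $Q=\alpha\sech x$ with $\alpha>0$ one has $|b|=|\sin\pi\alpha|\sech\pi\omega$ \cite{SY}. Every amplitude can be bent, and PI alone suffices exactly when $\alpha$ is an integer. The case $\alpha=1$ is, up to scaling, the beam of \cite{KN}. The profiles $\alpha=2,3,\dots$ breathe in an undoped medium but are carried rigidly here.

ii) Gaussian, smooth flat-top and multi-hump profiles follow any path of bounded slope. So does the truncated Airy profile $\mathrm{Ai}(x)e^{\epsilon x}$, $\epsilon>0$, with no degradation.

iii) The choice $X_j=jd+\sin(\nu_jz)$, $\theta_j=0$, with large $d$, gives $n$ separate beams that meander with unrelated periods under PI alone.

\section{Arbitrary bending of a finite-power 3D beam}

We now take $\Delta=\partial_x^2+\partial_y^2$ and any nonlinearity $f$. In (\ref{bloch}) the coordinate $y$ is only a parameter, so Section 2.1 applies on every line $(y,z)=\mathrm{const}$. Norms $\|\cdot\|_q$ below are taken in $x$ along such a line.

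\begin{theorem}\label{t4}
Let $z\mapsto A(\cdot,\cdot,z)$ be a $C^1$ map from $J$ to $\Sw(\mathbb R^2)$, with $A$ and $A_z$ bounded in $\Sw(\mathbb R^2)$. Let $X,Y\in C^1(J)$ have bounded derivatives. Suppose that either
\begin{itemize}
\item[(a)] $\beta\ge128\,\sup_{y,z}\|A\|_1^2\big(\|A\|_\infty+\|A_x\|_1+\|A\|_2^2\big)^2$, or
\item[(b)] $\beta=0$ and $\sup_{y,z}\|A\|_1<\pi/2$.
\end{itemize}
Then, for all sufficiently large $\kappa$,
\begin{equation}
E=A\big(x-X(z),\,y-Y(z),\,z\big)\,e^{i\beta(x-X(z))^2} \label{beam3}
\end{equation}
is an exact solution of (\ref{field})--(\ref{bc}), with the excitation (\ref{control3}) below.
\end{theorem}

Condition (a) can be met for every $A$, and the chirp does not affect the intensity $|A|^2$. If $A$ has no explicit dependence on $z$, the whole complex profile travels rigidly along the space curve $(X(z),Y(z),z)$.

The solitary waves of the host medium need no chirp, whatever their power.

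\begin{theorem}\label{t5}
Let $Q\in\Sw(\mathbb R^2)$ satisfy $\Delta Q+f(|Q|^2)Q=kQ$ with $k$ real. Let $X\in C^1(J)$ and $Y\in C^2(J)$, with $X'$ and $Y''$ bounded, and let $\theta'=k+Y'^2/4$. Then, for all sufficiently large $\kappa$,
\[
E=Q(x-X,\,y-Y)\,e^{iY'(y-Y)/2+i\theta}
\]
is an exact solution of (\ref{field})--(\ref{bc}). The excitation is (\ref{bv}) with $P=-X'\omega+Y''(y-Y)/4$.
\end{theorem}

\subsection{Construction of the boundary excitation}

For $E,F\in\Sw(\mathbb R)$, let $\delta$ denote the derivative at $\varepsilon=0$ along $E-i\varepsilon F$, with $\varepsilon$ real. Thus $\delta U=D_F$. The next lemma is the source law of \cite{GZM} read backwards. It is a form of the completeness relation of \cite{kaup}, with the uniform bound that we need.

\begin{lemma}\label{l3}
If $|a|\ge a_0>0$ for $\im\lambda\ge0$, then every $F\in\Sw$ is produced by
\begin{equation}
N_0=0,\qquad p_0=\frac{[\delta(b/a)]^*}{2\pi\kappa g}. \label{control3}
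\end{equation}
For fixed $a_0$, the bound (\ref{bound}) is uniform when $(E,F)$ ranges over a bounded set and its translates.
\end{lemma}

\begin{proof}
The matrix $m=(u/a,v)$ has determinant one and satisfies $m_x=Um-i\lambda m\sigma_3$. Hence $V=i\,\delta m\,m^{-1}$ is a traceless analytic solution of (\ref{V}).

The derivation of (\ref{asym}) and (\ref{abest}) did not use that $E^*$ is the conjugate of $E$. These estimates therefore hold for the pair $(E-i\varepsilon F,\,E^*+i\varepsilon F^*)$ with complex $|\varepsilon|\le1$, and $u,v,a,b$ are analytic in $\varepsilon$. Cauchy's formula in $\varepsilon$ gives $V,V_x=O(\lambda^{-1})$ and $|\delta(b/a)|\le C(1+|\omega|)^{-3}$. It also allows $\delta$ to pass through the limit $x\to-\infty$, in which
\[
m=\begin{pmatrix}1&0\\e^{-2i\omega x}b/a&1\end{pmatrix}+o(1),\qquad
V=\begin{pmatrix}0&0\\ie^{-2i\omega x}\delta(b/a)&0\end{pmatrix}+o(1).
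\]
Lemma \ref{l1} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $F$ be the left side of (\ref{field}) for the field (\ref{beam3}). After translation by $(X,Y)$, both $E$ and $F$ stay in a bounded subset of $\Sw(\mathbb R^2)$. By Lemma \ref{l3} it suffices to bound $|a|$ below, uniformly over all lines. We may take $X=0$. Write $\lambda=\xi+i\eta$ with $\eta\ge0$.

(a) Since $(|u|^2)_x=4\eta|u_2|^2\ge0$, we have $|u|\le1$. By (\ref{jost}),
\[
u_2(x)=-i\int_x^\infty e^{i\Phi(s)}w(s)\,ds,\qquad
\Phi=2\xi(s-x)-\beta s^2,\quad w=e^{-2\eta(s-x)}A^*u_1 .
\]
For a real phase with $|\Phi''|\ge2\beta$ and an amplitude with $w(\infty)=0$, van der Corput's lemma bounds such an integral by $8(2\beta)^{-1/2}\int|w'|$ \cite[Ch.~VIII, \S1.2]{stein}. Using $u_{1,x}=iEu_2$ we get
\[
\int_x^\infty|w'|\,ds\le\|A\|_\infty+\|A_x\|_1+\|A\|_2^2 .
\]
Hence $|1-a|\le\|A\|_1\sup|u_2|\le\frac12$.

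(b) The ratio $t=u_2/u_1$ satisfies $t_x=-2i\lambda t+iE^*-iEt^2$. So $-|t|_x\le|E|(1+|t|^2)$, and $|t(x)|\le\tan\int_x^\infty|E|$. Integrating $u_{1,x}/u_1=iEt$ gives $|a|\ge\cos\|A\|_1$. This is a quantitative form of the Klaus--Shaw criterion \cite{KS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
On substituting $E$ into the left side of (\ref{field}), the terms in $Q_y$ cancel. The equation for $Q$ and the choice of $\theta'$ leave
\[
F=-iX'E_x-\tfrac12Y''(y-Y)E .
\]
On each line this is the source of Lemma \ref{l2} with $c_2=0$, $c_1=X'$ and $c_0=Y''(y-Y)/2$. That lemma places no condition on the zeros of $a$. The right side of (\ref{abest}) decays faster than any power of $|y-Y|$, which absorbs the linear growth of $c_0$. So (\ref{bound}) holds uniformly in $y$ and $z$.
\end{proof}

Some examples follow.

i) With $X=\varrho\cos\nu z$ and $Y=\varrho\sin\nu z$, Theorem \ref{t4} carries a Gaussian spot, a ring or any smooth localized image along an infinite helix.

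ii) Let $A=A_0(x,y-d(z))+A_0(x,y+d(z))$, where $A_0$ has compact support and $d$ is a tall smooth bump. The beam divides, passes on both sides of a region where the field is exactly zero, and recombines into its original form.

iii) Theorem \ref{t5} bends the Townes soliton of a Kerr medium, as well as the ground states and vortices of saturable media.

\subsection{Limits and uniqueness of the control}

The chirp in Theorem \ref{t4} removes the bound states of the Lax operator. These are a real obstruction, and for generic fields they are the only one.

\begin{proposition}\label{p1}
Let $E,F\in\Sw(\mathbb R)$. If $F$ can be produced, then at every zero $\lambda_j$ of $a$ with $\im\lambda_j>0$,
\begin{equation}
\int\big(F\phi_2^2+F^*\phi_1^2\big)\,dx=0 . \label{obst}
\end{equation}
If all zeros of $a$ are simple and nonreal, these conditions are also sufficient, and (\ref{bound}) can be met.
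\end{proposition}

\begin{proof}
At $\lambda_j$ we have $\psi=\gamma\phi$ with a constant $\gamma\neq0$. So $M=2\gamma\,\phi\,(\phi_2,-\phi_1)$ decays at both ends. If $r$ produces $F$, then
\[
(\tr MV^r)_x=i\tr MD_F=2i\gamma\,(F\phi_2^2+F^*\phi_1^2),
\]
and integration gives (\ref{obst}).

For the converse, integrate $\partial_x\det(\delta\psi,\phi)=\frac12\tr MD_F$. This shows that (\ref{obst}) means $\delta a(\lambda_j)=0$, so $\delta a/a$ is analytic. The matrix used in Lemma \ref{l3} is
\[
V=\frac ia\Big(\delta T\,\adj T-\frac{\delta a}{2a}\,(aI+M)\Big).
\]
At $\lambda_j$ the vector $\delta\psi-\gamma\,\delta\phi$ solves $\Psi_x=U\Psi$, and its Wronskian with $\phi$ is $\delta a=0$. It therefore equals $\gamma_1\phi$ for a constant $\gamma_1$, which gives $\delta T\,\adj T=(\gamma_1/2\gamma)M$ there. Thus $V$ has finitely many simple poles, with residues $d_jM(\lambda_j)$ and $d_j$ independent of $x$. Subtract the homogeneous solution
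\[
\sum_j\frac{d_j(\lambda_j-\lambda_j^*)}{(\lambda-\lambda_j)(\lambda-\lambda_j^*)}\,M(\lambda)=O(\lambda^{-2})
\]
and apply Lemma \ref{l1}.
\end{proof}

It follows that the constant $\pi/2$ in Theorem \ref{t4}(b) cannot be increased. Take $E=\alpha(y,z)\sech x$ with $\alpha$ real, and a line on which $\|E\|_1=\pi\alpha>\pi/2$ and $\alpha_z\neq0$. There $a$ vanishes at $i(\alpha-\frac12)$ \cite{SY}. At this point $\phi_2$ is real and $\phi_1$ is imaginary, by (\ref{jost}). The imaginary part of the integral in (\ref{obst}) is then $\alpha_z\int|\phi|^2\sech x\,dx\ne0$. No excitation realizes this unchirped field, for any $\kappa$.

Finally, the beams constructed above are the only response to the prescribed input and excitation.

\begin{proposition}\label{p2}
In 2D or 3D, two localized solutions of (\ref{field})--(\ref{bc}) with the same $(N_0,p_0)$ that agree at one value of $z$ agree on $J$.
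\end{proposition}

\begin{proof}
Mark the second solution by a tilde. Put $q=e^{-2i\omega x}p$, and write $\hat E,\hat N,\hat q$ for the differences between the two solutions. On a fixed line let $G(x,\omega)=\int_x^\infty\hat Ee^{-2i\omega s}ds$. Plancherel's theorem gives $\int|G|^2d\omega\le\pi\|\hat E\|_2^2$ for every $x$. From (\ref{bloch}),
\[
\hat q_x=2i\tilde NG_x-2i\hat NEe^{-2i\omega x},\qquad
\hat N_x=2\im\big(E^*e^{2i\omega x}\hat q-G_x^*\,\tilde q\big),
\]
with $\hat q=\hat N=0$ at $x=-\infty$. Integrate the terms containing $G_x$ by parts, using $|\tilde N|,|\tilde q|\le1$ and $|\tilde N_x|,|\tilde q_x|\le2|\tilde E|$. The inequalities of Gronwall and Minkowski then give $\sup_x\|\hat N\|_{L^2(d\omega)}\le C\|\hat E\|_2$, where $C$ depends only on $\|E\|_1$ and $\|\tilde E\|_1$.

Next, $\int\hat E^*(\tilde p-p)\,dx=\int G^*\hat q_x\,dx$ and $\im(2i\tilde NG^*G_x)=\tilde N(|G|^2)_x$. One more integration by parts yields
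\[
\Big|\im\!\int\hat E^*(\tilde p-p)\,dx\Big|\le|G(-\infty,\omega)|^2+2\int\big(|\tilde E||G|^2+|E||G||\hat N|\big)\,dx .
\]
Since $g$ is bounded, the integral of this against $g\,d\omega$ is at most $C\|\hat E\|_2^2$. In 3D we integrate over $y$ as well. The host nonlinearity is locally Lipschitz, so (\ref{field}) gives $\big|\partial_z\|\hat E\|_{L^2}^2\big|\le C\|\hat E\|_{L^2}^2$ on compact subintervals of $J$. Hence $\hat E=0$.
\end{proof}

\section{Concluding remarks}

Boundary excitation of a broadened resonant medium controls the shape of a beam as well as its path. In 2D the single sech profile of \cite{KN} is replaced by every localized profile, and PI alone carries exactly the reflectionless ones. In 3D the infinite sheet is replaced by finite-power beams of arbitrary intensity on arbitrary space curves of bounded slope, governed by ordinary diffraction. The 3D construction uses only the Lax form of the Bloch equations. It does not need the Kerr coefficient to be tuned to its integrable value.

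These are theorems about the model (\ref{field})--(\ref{bc}). As in \cite{KN}, relaxation is neglected and the Bloch equations run in $x$. This is appropriate when $x$ is a retarded time, or when the atoms cross the beam at a constant speed. The excitation must be resolved in frequency, and it must be coherent for general profiles. The doping, the slope and the chirp must all remain within the range of the envelope approximation.

Two questions are left open. We have found the least doping only in the setting of Theorem \ref{t3}. We have also proved uniqueness but not stability over unbounded distances, which would matter for an experiment.

\end{document}
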